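\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exem}[equation]{Example}
\newtheorem{rema}[equation]{Remark}
\newtheorem{remas}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand\CC{\mathbf C}
\newcommand\RR{\mathbf R}
\newcommand\oo{^{\mathrm o}}
\newcommand\inv{^{-1}}
\newcommand\LA{\mathfrak a}
\newcommand\LB{\mathfrak b}
\newcommand\LD{\mathfrak d}
\newcommand\LE{\mathfrak e}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\LK{\mathfrak k}
\newcommand\LL{\mathfrak l}
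\newcommand\LM{\mathfrak m}
\newcommand\LN{\mathfrak n}
\newcommand\LP{\mathfrak p}
\newcommand\LQ{\mathfrak q}
\newcommand\LR{\mathfrak r}
\newcommand\LS{\mathfrak s}
\newcommand\LT{\mathfrak t}
\newcommand\LU{\mathfrak u}
\newcommand\LZ{\mathfrak z}
\newcommand\HH{\mathscr H}
\newcommand\Sch{\mathscr S}
\newcommand\Qu{\mathscr Q}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Tr{Tr}

\title{Independence of Polarization for Arbitrary Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E45, 22D30, 53D50, 17B08}

\begin{document}

\begin{abstract}
A positive polarization satisfying Puk\'anszky's condition turns a coadjoint orbit into a unitary representation, by holomorphic induction. We prove that this representation, when it is not zero, does not depend on the polarization. The Lie group is arbitrary, the polarizations may be real, K\"ahler or mixed, and the half-form correction may be made or omitted.
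\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To pass from a coadjoint orbit to a unitary representation one chooses a \emph{polarization}. That the choice does not matter was proved by Kirillov \cite{Kir62} for nilpotent groups, and by Puk\'anszky \cite{Puk67} for exponential groups, under the condition that now bears his name. (Even there, the natural intertwining integral was only recently shown to converge \cite{BF26}.) Kostant \cite{Kos70} set up the construction for all Lie groups and for complex polarizations, and \emph{independence of polarization} has been a basic problem of the theory ever since.

Some hypothesis is needed, as Rothschild and Wolf \cite{RW74} showed on a nilpotent orbit of $G_2$. The customary ones are positivity and Puk\'anszky's condition. For solvable groups the problem was then settled by Auslander and Kostant \cite{AK71} for polarizations adapted to the nilradical, and this restriction was lifted in work of Rossi and Vergne \cite{RV73}, Fujiwara \cite{Fuj78} and Zaitsev \cite{Zai79,Zai81,Zai82}. For general groups, Zaitsev showed that a polarization can be adapted to a suitable abelian normal subgroup. Duflo \cite{Duf82a,Duf82b} went around the problem by constructing representations recursively, and Andler \cite{And80} and Lipsman \cite{Lip83} realized Duflo's representations by means of special classes of polarizations. We know of no earlier theorem that compares two arbitrary positive Puk\'anszky polarizations of an arbitrary Lie group.

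Ziegler's symplectic Mackey theory \cite{Zie14} shows what is at stake. By his imprimitivity theorem, such a polarization amounts to a presentation of the orbit as a symplectically induced space, $X=\Ind_E^GY$, together with an invariant K\"ahler structure on $Y$. An orbit usually has many such presentations. If the parallel between symplectic and unitary induction is to be a correspondence, they must all have the same quantization. We prove that they do \eqref{main}:

\begin{quote}\itshape
For every Lie group, any two positive Puk\'anszky polarizations of a coadjoint orbit that give nonzero representations give equivalent ones.
\end{quote}

The group need not be solvable, algebraic, connected or of type I. The proviso ``nonzero'' cannot be dropped \eqref{axb}, but it holds automatically for real polarizations and for large multiples of any orbit.

Chapter I sets up the construction. We allow some freedom in the holomorphic bundle \eqref{weight}. This covers both Kostant's original definition and its half-form version, and it yields a class of bundles that is stable under reduction.

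Chapter II proves the theorem. The plan is that of \cite{Duf82a} and \cite{Zie14}: remove abelian ideals, split off a Heisenberg group, and finish in a semisimple group.
\begin{itemize}
\item[--] The K\"ahler and Fourier steps \eqref{kahler}, \eqref{fourier} remove an abelian ideal. They extend Zaitsev's theorem to our class of bundles. We prove them in full, using a maximum principle in the manner of \cite{GS82}.
\item[--] The Heisenberg step \eqref{heisenberg} is the main new point. When no abelian ideal is left, a polarization need not be adapted to the nilradical. We show that it is always adapted to the \emph{radical}, that the semisimple part of the orbit consists of semisimple elements, and that the equations along the radical still single out a Gaussian.
\item[--] The parabolic step \eqref{parabolic} compares two parabolically induced representations. The component group and the center are arbitrary here, so we give a direct argument.
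\end{itemize}

Chapter III draws consequences for monomial orbits, K\"ahler orbits and large orbits.

\specialsection*{\textbf{Chapter I: Quantization of Coadjoint Orbits}}

\section{Polarizations}

\subsection{Notation}
Lie groups are second countable. We write $G\oo$ for the identity component and $\LG$ for the Lie algebra of $G$. The coadjoint action is written $g(f)$, with stabilizer $G_f$ and derivative $Z(f)=f([\,\cdot\,,Z])$. If $\mathfrak v$ is a subspace of $\LG$ or $\LG_\CC$, then $\mathfrak v^f$ is its orthogonal there for the form $f([\,\cdot\,,\cdot\,])$, so that $\mathfrak v(f)=\ann(\mathfrak v^f)$. The trace of $\ad(Z)$ on a subquotient $V$ is $\Tr_V(Z)$.

For a function $\varphi$ on $G$ we put $Z\varphi(g)=\frac d{dt}\varphi(g\exp tZ)|_{t=0}$, extended linearly to $Z\in\LG_\CC$. Induction is unitary: $\Ind_H^G\sigma$ acts by left translation on functions such that $\varphi(gh)=|\det_{\LG/\LH}(h)|^{1/2}\sigma(h)\inv\varphi(g)$.

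An ideal $\LA$ is \emph{isotropic} if it is $\Ad(G)$-stable and $f([\LA,\LA])=0$. Then the whole orbit vanishes on $[\LA,\LA]$, and so
\begin{equation}\label{translate}
\exp(a)(f')=f'+a(f')\qquad(a\in\LA,\ f'\in G(f)).
\end{equation}

\subsection{Positive Puk\'anszky polarizations}

\begin{defi}
A \emph{\textbf{polarization}} at $f\in\LG^*$ is an $\Ad(G_f)$-stable subalgebra $\LP$ of $\LG_\CC$ such that $\LP^f=\LP$ and $\LP+\bar\LP$ is a subalgebra. We put
\[
\LD=\LP\cap\LG,\qquad \LE=(\LP+\bar\LP)\cap\LG=\LD^f,\qquad \delta_\LP=\Tr_{\LE_\CC/\LP},
\]
and let $D$, resp.\ $E$, be the group generated by $G_f$ and $\exp\LD$, resp.\ $\exp\LE$. The polarization is \emph{\textbf{positive}} if $if([Z,\bar Z])\geqslant0$ for all $Z\in\LP$. It is \emph{\textbf{Puk\'anszky}} if $f+\ann(\LE)\subset G(f)$.
\end{defi}

When $\LP$ is positive, the null vectors of this hermitian form are exactly those of $\LD_\CC$.

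\begin{prop}\label{basic}
Let $\LP$ be a positive Puk\'anszky polarization.
\begin{enumerate}
\item[(a)] $D\oo$ is transitive on $f+\ann(\LE)$, and $D$ is the stabilizer of this affine space in $G$. In particular $D$ is closed.
\item[(b)] $Y=E(f_{|\LE})=E/D$ is a connected homogeneous K\"ahler manifold, with antiholomorphic tangent space $\LP/\LD_\CC$. The kernel $\LD_0$ of the action of $\LE$ on $Y$ contains every element of $\LD$ that acts nilpotently on $\LE/\LD$.
\item[(c)] $Y$ is open in an orbit of a real algebraic group, and $E$ is closed.
\item[(d)] $\delta_\LP$ is imaginary on $\LD$ and zero on $\LD_0$. Its restriction to $\LG_f$ is the same for all positive polarizations.
\end{enumerate}
\end{prop}

\begin{proof}
(a): At any $f'\in f+\ann(\LE)$ the space $\LP$ is isotropic, hence maximal isotropic because $f'$ is conjugate to $f$. So $\LD(f')=\ann(\LE)$. Thus all $D\oo$-orbits in the affine space are open, and there is only one. The rest follows since $G_f\subset D$.

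(b): By (a), $D$ is the stabilizer of $f_{|\LE}$ in $E$, and positivity gives the K\"ahler structure. So $\LD$ acts on $\LE/\LD$ by skew-symmetric operators, and a nilpotent one is zero. A Killing field that vanishes to first order at a point vanishes identically.

(c): Fix $y\in\LD$, and let $\LE^y$ be the generalized kernel of $\ad(y)$ in $\LE$. Killing fields are determined by their 1-jets, so $\ad(y)$ is semisimple on $\LE/\LD_0$. Hence $[\LE^y,y]$ lies in $\LD_0\cap\Ker(f)$, which is an ideal of $\LE$. The algebraic hull of $\ad(\LE^y)$ therefore also maps $y$ into this ideal. Since $\LE=\LE^y+[\LE,\LE]$ and $\ad[\LE,\LE]$ is algebraic, the hull of $\ad(\LE)$ is the sum of that hull and $\ad[\LE,\LE]$. So it maps $y$ into $\Ker(f)$.

This holds for all $y\in\LD$. Hence the orbit of $f_{|\LE}$ under the Zariski closure of $\Ad(E\oo)$ has tangent space $\ann(\LD)$, like $Y$. So $Y$ is open in that orbit, and locally closed in $\LE^*$. By (a), $E$ consists of those $g$ in the normalizer of $\LE$ for which $g(f_{|\LE})\in Y$. It is thus a locally closed subgroup, hence closed.

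(d): The first claim follows from (b). Let $\LP_1,\LP_2$ be positive. A vector of $\LP_1\cap\bar\LP_2$ is null, so $\LP_1\cap\bar\LP_2=(\LD_1\cap\LD_2)_\CC$. The quotients of $\LP_1$ and $\bar\LP_2$ by this space are dual to each other. Hence $\Tr_{\LP_1}$ and $\Tr_{\LP_2}$ have the same imaginary part on $\LG_f$, and $\delta_\LP=-i\operatorname{Im}\Tr_\LP$ there.
\end{proof}

\section{Holomorphic Induction}

From now on a real number $s$ is fixed, and \emph{all polarizations are positive and Puk\'anszky}.

\begin{defi}\label{weight}
A finite-dimensional unitary representation $(\tau,\HH_\tau)$ of $G_f$ is \emph{\textbf{admissible}} if its differential is the scalar $(if-s\delta_\LP)_{|\LG_f}$. By (\ref{basic}d) this condition does not involve $\LP$. A \emph{\textbf{weight}} of $\LP$ is a $G_f$-invariant Lie algebra character $\lambda:\LP\to\CC$ that agrees with $if-s\delta_\LP$ on $\LD$. The \emph{\textbf{standard}} weight is $if-s\delta_\LP$ itself.
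\end{defi}

Since $D/G_f$ is an affine space, $\tau$ extends uniquely to a representation of $D$ with differential $\lambda_{|\LD}$. We call it $\tau$ again. Let $\sigma(\LP,\lambda)$ be the representation of $E$ on the smooth $\varphi:E\to\HH_\tau$ such that
\begin{equation}\label{sections}
\varphi(gd)=\tau(d)\inv\varphi(g),\qquad Z\varphi=-\lambda(Z)\varphi,\qquad \int_Y|\varphi|^2<\infty
\end{equation}
for $d\in D$ and $Z\in\LP$. These are the $L^2$ holomorphic sections of a vector bundle on $Y$. The \emph{quantization} is
\[
\Qu(\LP,\lambda,\tau)=\Ind_E^G\sigma(\LP,\lambda).
\]
Equivalently, it is the subspace of $\Ind_D^G\tau$ where, in the sense of distributions,
\begin{equation}\label{onG}
Z\varphi=-\lambda_G(Z)\varphi\quad(Z\in\LP),\qquad \lambda_G=\lambda-\tfrac12\Tr_{\LG/\LE}.
\end{equation}
With the standard weight, $s=0$ gives the construction of \cite{Kos70,AK71}, normalized as in \cite{Ber72}. For $s=\frac12$ we get $\lambda_G=if-\frac12\Tr_{\LG_\CC/\LP}$, which is half-form quantization.

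\begin{theo}\label{main}
Let $G$ be a Lie group, $f\in\LG^*$, and $\tau$ an admissible representation of $G_f$. Let $\LP_1,\LP_2$ be positive Puk\'anszky polarizations at $f$, with weights $\lambda_1,\lambda_2$. If $\Qu(\LP_1,\lambda_1,\tau)$ and $\Qu(\LP_2,\lambda_2,\tau)$ are both nonzero, they are unitarily equivalent.
\end{theo}

\begin{exem}\label{axb}
Let $G$ be the connected $ax+b$ group, with $[X_1,X_2]=X_2$, $f(X_1)=0$ and $f(X_2)=1$. For each $k>0$, the line $\CC(X_1+ikX_2)$ is a positive Puk\'anszky polarization. With the standard weight, \eqref{sections} is the space of holomorphic functions $F$ on a half-plane such that $\int|F(a+ib)|^2a^{2k+2s-2}\,da\,db<\infty$. This is nonzero just when $k+s>\frac12$, so the proviso in \eqref{main} is needed. The real polarization $\CC X_2$ is Puk\'anszky and gives an irreducible representation. The real polarization $\CC X_1$ is not, and gives a sum of two.
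\end{exem}

\specialsection*{\textbf{Chapter II: The Mackey Reduction}}

\section{The K\"ahler Step}

We begin inside $E$, where we show that quantization commutes with reduction by an isotropic ideal.

\begin{theo}\label{kahler}
Let $\LB$ be an $\Ad(E)$-stable ideal of $\LE$ with $f([\LB,\LB])=0$. Then $\LP_1=(\LP\cap\LB_\CC^f)+\LB_\CC$ is a positive Puk\'anszky polarization, with $\LD_1=\LD+\LB$ and $\LE_1=\LE\cap\LB^f$. It has a weight $\lambda_1$ such that $\sigma(\LP,\lambda)$ is either zero or equivalent to $\Ind_{E_1}^E\sigma(\LP_1,\lambda_1)$.
\end{theo}

\begin{proof}
1. \emph{The new data.} Put $\LB_0=\LB\cap\LD$. It contains $[\LB,\LB]$, which is an ideal of $\LE$ annihilated by $f$. So each $a\in\LB_0$ has $\ad(a)^2\LE\subset\LD$, and lies in $\LD_0$ by (\ref{basic}b). Thus $\LB_0$ is an ideal, $f([\LE,\LB_0])=0$, and $\lambda=if$ on $\LB_0$. By positivity, $\LP\cap\LB_\CC=(\LB_0)_\CC$.

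Clearly $\LP_1$ is a positive polarization with the stated $\LD_1$ and $\LE_1$. Let $B$ be the connected group with Lie algebra $\LB$, so that $D_1=DB$. By \eqref{translate}, $B(f_{|\LE})=f_{|\LE}+\ann(\LE_1)$. This gives Puk\'anszky's condition, and shows that $D_1/D$ is the vector space $\LB/\LB_0$.

Put $\ell=|\det_{\LB/\LB_0}|$ and $\beta=\Tr_{\LB/\LB_0}$. These characters of $E$ and $\LE$ are trivial on $D_1$ and $\LD_1$, since $D$ preserves a scalar product on $\LE/\LD\supset\LB/\LB_0$. On $\LP\cap\LB_\CC^f$ we have $\delta_\LP=\beta+\delta_{\LP_1}$, and on $\LB$ we have $\delta_{\LP_1}=0$. So a weight of $\LP_1$ is defined by
\[
\lambda_1=\lambda+\tfrac12\beta\ \text{ on }\LP\cap\LB_\CC^f,\qquad \lambda_1=if\ \text{ on }\LB.
\]
Write $\lambda+\frac12\beta=if^\flat_{|\LP}$ with $f^\flat\in\LE^*$ real. This is possible because the left side is imaginary on $\LD$. The restrictions $c=f_{|\LB}$ and $c^\flat=f^\flat_{|\LB}$ are $D_1$-fixed points of the affine $E$-space
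\[
\Sigma=\{\xi\in\LB^*:\xi=f\text{ on }\LB_0\}.
\]
The orbit $\Omega=E(c)$ is open in $\Sigma$. From now on we assume $\sigma=\sigma(\LP,\lambda)\neq0$.

2. \emph{Fourier transform along $B$.} The space $E/D_1$ has an invariant Riemannian metric, hence an invariant measure. For $\xi\in\Sigma$, let $\sigma_\xi$ be the space of smooth $\psi:E\to\HH_\tau$ with $|\psi|\in L^2(E/D_1)$ and
\begin{equation}\label{eigen}
\psi(\exp(a)gd)=e^{-i\xi(a)}\tau(d)\inv\psi(g),\qquad Z\psi=-if^\flat(Z)\psi
\end{equation}
for $a\in\LB$, $d\in D$, $Z\in\LP$. To $\varphi\in\sigma$ we attach
\[
\varphi_\xi(g)=\ell(g)^{-1/2}\int_{\LB/\LB_0}\varphi(\exp(a)g)\,e^{i\xi(a)}\,da.
\]
The equations \eqref{sections} commute with left translations. So Plancherel's theorem gives $\sigma=\int^\oplus_\Sigma\sigma_\xi\,d\xi$, and $h\in E$ acts by
\begin{equation}\label{action}
(h\varphi)_\xi(g)=\ell(h)^{1/2}\varphi_{h\inv(\xi)}(h\inv g).
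\end{equation}

Let $\LT=(\LP+\LB_\CC)\cap\LE$, and let $T$ be the Lie group generated by $D$ and $\exp\LT$. Write $X\in\LT$ as $Z+a+ia'$ with $Z\in\LP$ and $a,a'\in\LB$. Then $X\mapsto a'$ is an isomorphism $\LT/\LD_1\to\LB/\LB_0$. By \eqref{eigen}, each $\psi\in\sigma_\xi$ obeys a linear ordinary differential equation along the cosets $gT$. So on each coset it vanishes everywhere or nowhere, and in the second case
\begin{equation}\label{gradient}
(X\log|\psi|)(g)=\langle g\inv(\xi)-c^\flat,a'\rangle.
\end{equation}

3. \emph{We have $\sigma_\xi=0$ unless $\xi\in\Omega$; moreover $T(c)$ is open and contains $c^\flat$.} Let $0\ne\psi\in\sigma_\xi$. The mean value inequality bounds $|\psi(g)|^2$ by a constant times the integral of $|\psi|^2$ over a ball of fixed radius about $gD_1$. So $|\psi|$ tends to zero at infinity on $E/D_1$, and has a maximum at some $g$. There \eqref{gradient} gives $\xi=g(c^\flat)$. As $\sigma\ne0$, the orbit $E(c^\flat)$ has positive measure, and is therefore open. At the same point, \eqref{eigen} gives
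\[
0\geqslant\bar ZZ|\psi|^2=|\bar Z\psi+if^\flat(\bar Z)\psi|^2-if^\flat([Z,\bar Z])\,|\psi|^2\qquad(Z\in\LP).
\]
So the hermitian form $if^\flat([Z,\bar Z])$ on $\LP$ is nonnegative.

Put $f_t=(1-t)f_{|\LE}+tf^\flat$ for $0\leqslant t\leqslant1$. Given $a\in\LB\smallsetminus\LB_0$, choose $X\in\LT$ with $Z=X-ia\in\LP$. Then $if_t([Z,\bar Z])=-2f_t([X,a])$. This is positive for $t<1$. It is also positive for $t=1$: otherwise $Z$ would be a null vector, so that $f^\flat([\LE,a])=0$, and $E(c^\flat)$ would not be open. Hence the pairing $f_t([\,\cdot\,,\cdot\,])$ of $\LT/\LD_1$ with $\LB/\LB_0$ is nondegenerate for all $t$. So every point of the segment $[c,c^\flat]$ has an open $T$-orbit, and by connectedness these orbits coincide. In particular $E(c^\flat)=\Omega$.

By \eqref{action}, we conclude that $\sigma=\Ind_{E_c}^E\sigma_c$, where $E_c$ acts on $\sigma_c\ne0$ by left translation.

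4. \emph{$\Omega$ is convex, and $T/D_1\to\Omega$ is a diffeomorphism.} For $\xi\in\Sigma$, the right side of \eqref{gradient}, with $g\in T$, defines a 1-form $\alpha_\xi$ on $T/D_1$. It depends affinely on $\xi$. So the set $\Xi$ of all $\xi$ for which $\alpha_\xi$ has a primitive bounded above is convex.

Let $\xi\in\Xi$. The connected manifold $T/D_1$ is complete for its invariant metric, so the primitive has arbitrarily small gradient somewhere. This means that $t_n\inv(\xi)\to c^\flat$ for some $t_n\in T$. As $T(c^\flat)=T(c)$ is open, we get $\Xi\subset T(c)\subset\Omega$.

Now take $0\ne\psi\in\sigma_c$. Whenever $\psi(g)\ne0$, the function $t\mapsto\log|\psi(gt)|$ shows that $g\inv(c)\in\Xi$. Such $g$ are dense, so the convex set $\Xi$ is dense in the open set $\Omega$, and therefore contains it. Thus $\Omega=T(c)=\Xi$. The map $T/D_1\to\Omega$ is then a connected covering of a convex set.

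5. \emph{$E_c=E_1$ and $\sigma_c=\sigma(\LP_1,\lambda_1)$.} By part 4, $E=E_cT$ and $E_c\cap T=D_1$. The sets $gT/D$ are the leaves of the holomorphic foliation of $Y$ spanned by the vector fields of $\LB$. They are simply connected, and each meets $E_c/D$ in a single $B$-orbit. So the leaf space is $E_c/D_1$. It is connected, whence $E_c=E_1$, and its complex structure is the one defined by $\LP_1$.

The first condition in \eqref{eigen}, for $\xi=c$, says that the holomorphic section $\psi$ is horizontal for a flat holomorphic connection along the leaves. Hence restriction to $E_c$ is a bijection from the solutions of \eqref{eigen} onto the holomorphic sections on $E_1/D_1$ defined by $(\LP_1,\lambda_1,\tau)$.

By \eqref{gradient}, $|\psi(ht)|=e^{u(t)}|\psi(h)|$ for $h\in E_c$ and $t\in T$, where $u$ is the primitive of $\alpha_c$ with $u(e)=0$. Integrating along the fibers of $htD_1\mapsto hD_1$ and using $E_c$-invariance, we get
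\[
\int_{E/D_1}|\psi|^2=\gamma\int_{E_1/D_1}|\psi|^2
\]
with a constant $0<\gamma\leqslant\infty$. Since $\sigma_c\ne0$, it is finite.
\end{proof}

\begin{rema}
The convexity in part 4 is related to Shima's theorem on homogeneous Hessian manifolds \cite{Shi80}. The shift $\frac12\beta$ takes standard weights to standard weights when $s=\frac12$, but in general not when $s=0$. This is the reason for the latitude in \eqref{weight}.
\end{rema}

\section{The Fourier Step}

Let $\LA$ be an isotropic ideal of $\LG$, let $A$ be the corresponding connected group, and put $c=f_{|\LA}$. By \eqref{translate}, $A(f)=f+\ann(\LG_c)$. So the stabilizer of $f_{|\LG_c}$ in $G_c$ is $G_fA$, as in \cite[\S\S7, 10]{Zie14}.

\begin{theo}\label{fourier}
The subalgebra $\LP'=(\LP\cap\LA_\CC^f)+\LA_\CC$ is a positive Puk\'anszky polarization for $G_c$ at $f_{|\LG_c}$. It has a weight $\lambda'$ such that $\Qu(\LP,\lambda,\tau)$ is either zero or equivalent to
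\[
\Ind_{G_c}^G\Qu(\LP',\lambda',\tau').
\]
Here $\tau'$ is the representation of $G_fA$ that extends $\tau$ and has differential $if$ on $\LA$. It is admissible, and does not depend on $(\LP,\lambda)$.
\end{theo}

\begin{proof}
Apply \eqref{kahler} with $\LB=\LA\cap\LE$. This does not change $\LP'$, and reduces us to the case where $\LA_0=\LA\cap\LE$ is contained in $\LD$. Then $\LA_0\subset\LD_0$, and $\LA_0$ acts in $\sigma=\sigma(\LP,\lambda)$ by the scalar $if$.

1. \emph{$\LP'$ is a positive Puk\'anszky polarization for $G$ at $f$.} By (\ref{basic}a), $D$ is transitive on $\Sigma=\{\xi\in\LA^*:\xi=f\text{ on }\LA_0\}$, and $D_c(f)=f+\ann(\LE+\LA)$. Hence $E=E_cD$, and both $D_c/G_f$ and $E_c/D_c=Y$ are connected. One has $\LD'=\LD_c+\LA$ and $\LE'=\LE_c+\LA$, so that $D'=D_cA$ and $E'=E_cA$. By \eqref{translate},
\[
D'(f)=f+\ann(\LE+\LA)+\LA(f)=f+\ann(\LE').
\]
So $E'$ is closed (\ref{basic}c). It follows that $EA=DE'$ is closed, because $D\to\Sigma$ has local sections. We define $\lambda'=\lambda$ on $\LP\cap\LA_\CC^f$ and $\lambda'=if$ on $\LA$. This is a weight, since $\delta_{\LP'}$ equals $\delta_\LP$ on the first space and $0$ on the second.

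2. \emph{If $a\in\LA$ and $\exp(a)\in E$, then $a\in\LA_0$.} Indeed $\exp(a)$ normalizes $\LE$, so $[\LE,a]\subset\LA_0$. By \eqref{translate}, $\exp(a)$ then translates $Y$ by the constant, $E\oo$-invariant vector $\eta=a(f)_{|\LE}$. So the Zariski closure of $Y$ is stable under translation by $\RR\eta$. By (\ref{basic}c) it has the same dimension as $Y$. Hence $\eta$ is tangent to $Y$ at some point, and so at $f_{|\LE}$. This means $\eta(\LD)=0$, that is, $a\in\LE$.

3. \emph{The equivalence.} By part 2, $E_c\cap D'=D_c$, so $E'/D'=E_c/D_c=Y$. The complex structures agree, because $\LP=(\LP\cap\LA_\CC^f)+\LD_\CC$. Therefore $\sigma'=\sigma(\LP',\lambda')$ is the restriction of $\sigma$ to $E_c$, extended to $A$ by the character with differential $ic$.

Again by part 2, $EA/E=\LA/\LA_0$. For $\varphi\in\Ind_E^{EA}\sigma$ and $\xi\in\Sigma$, put $\hat\varphi(\xi)=\int_{\LA/\LA_0}\varphi(\exp a)e^{i\xi(a)}da$. On these transforms $\exp(a)$ acts by multiplication by $e^{i\xi(a)}$, and $h\in E$ acts by
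\[
\widehat{h\varphi}(\xi)=|{\det}_{\LA/\LA_0}(h)|^{1/2}\sigma(h)\hat\varphi(h\inv(\xi)).
\]
Since $\Sigma=EA/E'$, this is $\Ind_{E'}^{EA}\sigma'$. Inducing in stages, we get $\Qu(\LP,\lambda,\tau)=\Ind_{E'}^G\sigma'$.

Finally $G_fA\subset D'\subset E'\subset G_c$. So $\LP'$ is also a positive Puk\'anszky polarization for $G_c$, with the same $D'$, $E'$ and $\sigma'$. The representation $\tau'$ is the restriction to $G_fA$ of the extension of $\tau$ to $D'$.
\end{proof}

\section{The Heisenberg Step}

\subsection{Primitive pairs}
Call $(G,f)$ \emph{primitive} if $G=G_fG\oo$ and every isotropic ideal is contained in $\LG_f$. We assume this throughout the section.

Let $\LZ$ be the largest ideal contained in $\LG_f$. It belongs to a closed connected normal subgroup, on which $\tau$ is a multiple of the character with differential $if$. The identity component of the kernel of this character acts trivially in every quantization, and we divide by it. Then $\LZ$ is central, $f$ is injective on $\LZ$, and every $\Ad(G)$-stable abelian ideal lies in $\LZ$.

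Let $\LN$ be the nilradical. Its center is $\LZ$. If $\LN$ had class $k\geqslant3$, the $(k-1)$th term of its lower central series would be abelian and not central. So $[\LN,\LN]\subset\LZ$, and $V=\LN\cap\Ker(f)$ is symplectic for $\{v,v'\}=f([v,v'])$. The subalgebra $V^f$ is a central extension of the reductive algebra $\LG/\LN$ by $\LZ$. Hence we have a $G_f$-stable, $f$-orthogonal decomposition
\begin{equation}\label{decomp}
\LG=\LS\oplus\LU\oplus V,\qquad \LS\text{ semisimple},\quad[\LS,\LU]=0,\quad[\LU,\LU]\subset\LZ\subset\LU,
\end{equation}
in which $\LS+\LU$ preserves $V$. The radical is $\LR=\LU\oplus V$, with group $R$. We put $x=f_{|\LS}$ and identify $\LS^*$ with $\LS$ by the Killing form. Then $\LG_f=\LS_x\oplus\LU_f$, where $\LU_f=\LU\cap\LG_f$.

\begin{lemm}\label{diagonal}
$\LU$ acts diagonalizably on $V_\CC$, and $G_f$ acts on $\LU/\LZ$ through a finite group.
\end{lemm}

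\begin{proof}
If $V'\subset V$ is stable under $\LS+\LU$ and $G_f$, then $(V'\cap V'^f)+\LZ$ is an isotropic ideal. So $V'$ is symplectic and has a stable complement. Taking for $V'$ the socle of $V$ as a $\LU$-module, we get $V'=V$. As $\LU$ acts through the abelian algebra $\LU/\LZ$, the first claim follows. The kernel of $\LU$ on $V$ spans with $V$ a nilpotent ideal, so it is $\LZ$. Thus the weights of $\LU$ separate $\LU/\LZ$, and $G_f$ permutes them.
\end{proof}

For $y\in\LS+\LU$, let $Q_y\in S^2V$ be the quadratic hamiltonian with $\{Q_y,v\}=[y,v]$. Put $\tilde V=\LR/\LU_f=V\oplus\LU/\LU_f$, a symplectic vector space. Subtracting $Q_y(f'_{|V})$ from $f'(y)$, for $f'\in G(f)$, gives Souriau's barycentric decomposition \cite{Sou70}, \cite[\S8]{Zie14}:
\begin{equation}\label{bary}
G(f)=\tilde V^*\times G(x),\qquad f=(0,x).
\end{equation}
Here $G$ acts on the first factor by affine symplectic maps, with $R$ transitive and $G_f$ linear. It acts on the second through its action on $\LS=\LG/\LR$. In particular $G_x=G_fR$. The hamiltonians on $\tilde V^*$ are
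\[
h_y=Q_y\quad(y\in\LS),\qquad h_Z=Q_y+\dot Z+f(Z)\quad(Z=y+v\in\LU\oplus V),
\]
where $\dot Z$ is the class of $Z$ in $\tilde V$.

\subsection{The shape of a polarization}
Put $\LP_\LR=\LP\cap\LR_\CC$ and $W=\LP\cap V_\CC$.

\begin{prop}\label{shape}
\begin{enumerate}
\item[(a)] $x$ is a semisimple element of $\LS$.
\item[(b)] $\LP=\LQ\oplus\LP_\LR$, where $\LQ$ is a parabolic subalgebra of $\LS_\CC$ with Levi factor $(\LS_x)_\CC$.
\item[(c)] If $y+v\in\LP_\LR$, with $y\in\LU_\CC$ and $v\in V_\CC$, then $Q_y\in[y,W]\cdot V_\CC$.
\end{enumerate}
\end{prop}

\begin{proof}
1. \emph{The projection $\LQ$ of $\LP$ to $\LS_\CC$ is parabolic.} We follow an argument of \cite{OW72}. Taking orthogonals in $\LQ+\LR_\CC=\LP+\LR_\CC$, we see that the orthogonal of $\LQ$ for $x$ is
\begin{equation}\label{qx}
\LQ^x=\LP\cap\LS_\CC\subset\LQ.
\end{equation}
Let $\LQ^\perp$ be the Killing orthogonal. The group of $\LQ^x$ has an open orbit in $x+\LQ^\perp$, so invariant polynomials are constant there. Hence $\LQ^\perp$ consists of nilpotent elements. In particular $\LQ^\perp\subset\LQ$, so $\LQ^\perp$ is a subalgebra. It lies in the nilradical of a Borel subalgebra, which $\LQ$ must then contain.

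2. \emph{Proof of \textup{(a)}.} The projection $\LE_\LS$ of $\LE$ to $\LS$ is parabolic, with nilradical $\LE_\LS^\perp$. By Puk\'anszky's condition and \eqref{bary}, all points of $x+\LE_\LS^\perp$ are conjugate to $x$. So it is enough to show that the image $\bar x$ of $x$ in $\LE_\LS/\LE_\LS^\perp$ is semisimple.

The nilpotent part $x_{\mathrm n}$ of $x$ lies in $\LS_x\subset\LD$, hence in the ideal $\LD_0$ by (\ref{basic}b). Suppose its image is not zero. Then the image of $\LD_0$ in $\LE_\LS/\LE_\LS^\perp$ contains a simple ideal $\LH$ in which $\bar x$ has a nonzero component. By Levi's theorem, some semisimple subalgebra of $\LD_0$ maps onto $\LH$. This subalgebra has a fixed point in the affine space $f+\ann(\LE)=D\oo(f)$. After conjugation by $D\oo$ it lies in $\LG_f$, and it still maps onto $\LH$. So $\LH$ centralizes $\bar x$, a contradiction.

3. \emph{A cocycle.} Let $\tilde\LQ$ be the projection of $\LP$ to $(\LS+\LU)_\CC$ along $V_\CC$. The projection of $\LP$ to $V_\CC$ is the symplectic orthogonal $W^\perp$ of $W$. Since $\LP$ is a subalgebra containing $\LZ$, the subalgebra $\tilde\LQ$ preserves $W$ and $W^\perp$. Moreover $y\mapsto v$, for $y+v\in\LP$, is a surjective 1-cocycle $\tilde\LQ\to W^\perp/W$, which vanishes on $\LG_f$.

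4. \emph{Proof of \textup{(b)}.} Choose a Cartan subalgebra in $(\LS_x)_\CC\subset\LP$. Suppose that $\alpha$ and $-\alpha$ are both roots of $\LQ$, and let $(y_+,h,y_-)$ be the corresponding $\mathfrak{sl}_2$-triple. As $\LU$ has weight zero, there are weight vectors $y_\pm+v_\pm\in\LP$ with $v_\pm\in V_\CC$. By Whitehead's lemma there is a $v_0\in W^\perp/W$ with $v_\pm=y_\pm v_0$ and $hv_0=0$ in $W^\perp/W$. Then $y_+y_-v_0=y_-y_+v_0$, so
\[
\{y_+v_0,y_-v_0\}=-\{v_0,y_+y_-v_0\}=-\{y_+y_-v_0,v_0\},
\]
and this number is zero by skew-symmetry. Hence $0=f([y_++v_+,y_-+v_-])=f(h)$, that is, $\alpha(x)=0$. So $\LQ$ has Levi factor $(\LS_x)_\CC$. It is therefore isotropic for $x$, and \eqref{qx} gives $\LQ\subset\LP$.

5. \emph{Proof of \textup{(c)}.} By (b), the cocycle is already surjective on $\tilde\LQ\cap\LU_\CC$. There it reads $yv'=y'v$ in $W^\perp/W$. Suppose this algebra has a nonzero weight $\alpha$ on $W^\perp/W$. Then $-\alpha$ is a weight too, and the components of $v$ of weights $\pm\alpha$ are $\alpha(y)$ times fixed vectors. This contradicts surjectivity. So by \eqref{diagonal}, $[y,W^\perp]\subset W$.

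As $y$ is diagonalizable, it follows that $[y,W]$ is a $y$-stable lagrangian subspace of $[y,V_\CC]$. This gives (c).
\end{proof}

\begin{exem}
One cannot replace $\LR$ by $\LN$ in (b). Let $V$ be a sum of symplectic planes $V_0,V_1,V_2$, with $[v_1,v_2]=z$ for a basis of $V_0$. Let $\LU$ have basis $y_1,y_2,z$, where $[y_1,y_2]=z$ and $y_j$ rotates $V_j$. The vectors $z$, $y_1+v_1$, $y_2-v_2$ and the positive eigenlines in $(V_1)_\CC$ and $(V_2)_\CC$ span a polarization at $f=z^*$. Its intersection with $\LN_\CC$ is not a polarization of $\LN$.
\end{exem}

\subsection{Gaussians}
Let $\HH$ be the Schr\"odinger space of $\tilde V$, with smooth vectors $\Sch$. Weyl quantization sends a polynomial $h$ of degree $\leqslant2$ on $\tilde V^*$ to an operator $\hat h$, skew-adjoint for real $h$, with $\hat1=i$ and $[\hat h,\hat h']=\widehat{\{h,h'\}}$. We put $\rho(w)=\exp\hat w$ for $w\in\tilde V$. See \cite{LV80}.

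Let $L\subset\tilde V_\CC$ be a lagrangian subspace which is positive, meaning $i\{l,\bar l\}\geqslant0$. Up to a scalar there is exactly one nonzero $\varepsilon_L\in\Sch'$ with $\varepsilon_L\circ\hat l=0$ for all $l\in L$. It is the tensor product of a Gaussian and a Dirac mass. Any linear form $\kappa$ on $L$ which is imaginary on $L\cap\tilde V$ can be written $i\{\eta,\cdot\,\}$ with $\eta\in\tilde V$. The solutions of $\varepsilon\circ\hat l=\kappa(l)\varepsilon$ are then the multiples of $\varepsilon_L\circ\rho(-\eta)$. The next fact is known in other forms \cite{AK71,Duf82a}.

\begin{lemm}\label{phase}
Let a unitary operator $U$ implement a linear symplectic map that preserves two positive lagrangians $L_1$ and $L_2$. Write $\varepsilon_{L_j}\circ U=\chi_j\varepsilon_{L_j}$. Then $\chi_1$ and $\chi_2$ have the same argument.
\end{lemm}

\begin{proof}
As in (\ref{basic}d), $L_1\cap\bar L_2=I_\CC$ with $I$ real and isotropic. In a Schr\"odinger model adapted to $I$, both forms factor through evaluation at the origin, which takes values in the Schr\"odinger space of $I^\perp/I$. On that space $U$ induces a positive multiple of a unitary operator. So we may assume $I=0$.

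For $u\in\Sch$, the function $\varepsilon_{L_j}(\rho(w)u)$ is bounded and decays rapidly with the distance from $w$ to $L_j\cap\tilde V$. These two subspaces meet only at $0$. So the integral
\[
\int_{\tilde V}\varepsilon_{L_1}(\rho(w)u)\,\overline{\varepsilon_{L_2}(\rho(w)u')}\,dw
\]
converges. It is nonzero for Gaussian $u,u'$. It is $\rho$-invariant, hence a multiple of the scalar product. Applying $U$ gives $\chi_1\bar\chi_2=1$.
\end{proof}

\subsection{Splitting off the radical}
Let $G^\sharp$ be the group of pairs $(g,U)$, where $U$ is a unitary operator on $\HH$ that implements the action of $g$ on $\tilde V^*$. It is a central extension of $G$ by $\mathbf U(1)$, and $\omega(g,U)=U$ is its Weil representation. We split its Lie algebra by requiring $d\omega(Z)=\hat h_Z$ for $Z\in\LG$. A sharp on a subgroup of $G$ denotes its preimage.

\begin{theo}\label{heisenberg}
Let $(G,f)$ be primitive, and suppose $\Qu(\LP,\lambda,\tau)\ne0$. There are a quotient $\Gamma$ of $G^\sharp$ with Lie algebra $\LS\oplus\RR$, and a finite-dimensional unitary representation $\tau^\sharp$ of $\Gamma_x$ with scalar differential, both independent of $(\LP,\lambda)$, such that
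\[
\Qu(\LP,\lambda,\tau)=\omega\otimes\Pi(\LQ).
\]
Here $\Pi(\LQ)$ is the representation of $\Gamma$ defined as in \eqref{onG} by $\tau^\sharp$, the polarization $\LQ\oplus\CC$, and the unique character of $\LQ\oplus\CC$ that extends $d\tau^\sharp$.
\end{theo}

\begin{proof}
By \eqref{diagonal}, we can extend $(\frac12-s)\delta_\LP$ from $\LU_f/\LZ$ to a $G_f$-invariant imaginary linear form $\psi$ on $\LU/\LZ=\LR/\LN$. By (\ref{basic}d) we can use the same $\psi$ for all $\LP$. It is a $G$-invariant character of $\LR$.

1. \emph{Up to a scalar, there is exactly one nonzero $\varepsilon\in\Sch'$ with}
\begin{equation}\label{eps}
\varepsilon\circ\hat h_Z=(\lambda_G-\psi)(Z)\,\varepsilon\qquad(Z\in\LP_\LR).
\end{equation}
Let $L$ be the image of $\LP_\LR$ in $\tilde V_\CC$. It is a $G_f$-stable positive lagrangian. The character
\[
\kappa=\lambda-if+\tfrac12\delta_\LP-\psi
\]
of $\LP_\LR$ vanishes on $\LU_f$, so it is a linear form on $L$. It is imaginary on $L\cap\tilde V$. We claim that \eqref{eps} is equivalent to the system $\varepsilon\circ\hat l=\kappa(l)\varepsilon$ $(l\in L)$.

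The two systems have the same equations for $Z\in W$. Let $\varepsilon$ satisfy these, and let $Z=y+v\in\LP_\LR$. By (\ref{shape}c), $Q_y=\sum w_jv_j$ with $w_j\in[y,W]$, and $\kappa(w_j)=0$ because $\kappa$ is a character. From $\widehat{wv}=-i\hat w\hat v-\frac12\{w,v\}$ we get
\begin{equation}\label{quadratic}
\varepsilon\circ\hat Q_y=-\tfrac12\textstyle\sum\{w_j,v_j\}\,\varepsilon=\tfrac12\Tr_W(y)\,\varepsilon=-\tfrac12\Tr_{\LG_\CC/\LP}(Z)\,\varepsilon.
\end{equation}
The last equality holds because $\ad(Z)$ has trace zero on $\LG_\CC$ and on $\LP/(W+\LZ_\CC)$. Since $\Tr_{\LG_\CC/\LP}=\Tr_{\LG/\LE}+\delta_\LP$, the claim follows.

By uniqueness, $\varepsilon$ is an eigenvector of $\LQ$ and of $D^\sharp$. Write $\varepsilon\circ\omega(d)=\chi(d)\varepsilon$.

2. \emph{On $G_f^\sharp$, the character $\chi/|\chi|$ does not depend on $(\LP,\lambda)$.} Write $\kappa=i\{\eta,\cdot\,\}$ on $L$. On $\LD\cap\LR$ we have $\kappa=(\frac12-s)\delta_\LP-\psi$, which vanishes on $(\LD\cap\LN)+\LU_f$. So by \eqref{diagonal} it is the restriction of a $G_f$-invariant form on $\LU/\LU_f$. Hence $\eta=\eta_0+\eta_1$, where $\eta_0$ is $G_f$-fixed and $\eta_1$ is orthogonal to $L\cap\tilde V$.

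For $g\in G_f$, the invariance of $\kappa$ gives $g\eta-\eta\in L\cap\tilde V$. Therefore $\{\eta,g\eta\}=\{\eta_0,g\eta-\eta\}=0$. It follows that $G_f^\sharp$ has the same eigenvalues on $\varepsilon=\varepsilon_L\circ\rho(-\eta)$ as on $\varepsilon_L$. Now apply \eqref{phase}.

3. \emph{The restriction to $R$.} Let $\LN_\LS=\LE_\LS^\perp$, with group $N_\LS$. By (\ref{shape}b), $D$ is the product of $G_f$, $N_\LS$ and $(D\cap R)\oo$. The group $N_\LS$ acts freely on $x+\LN_\LS$, and $G_f\cap R$ is connected by \eqref{bary}. So $D\cap R$ is connected.

Let $\HH_R$ be the space of scalar half-densities in $L^2$ on $R/(D\cap R)$ that satisfy \eqref{onG} for $Z\in\LP_\LR$, viewed as functions on $R$. If $\varphi\in\Qu(\LP,\lambda,\tau)$, then $r\mapsto\varphi(gr)$ lies in $\HH_R\otimes\HH_\tau$ for almost all $g$. So $\HH_R\ne0$. On its smooth vectors, evaluation at $e$ is a continuous linear form \cite{Pou72}. This form is an eigenvector of $\LP_\LR$ with eigenvalue $\lambda_G$, and its translates separate vectors.

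For $y\in\LU_f$, regard $\hat Q_y$ as a quadratic expression in the operators of $V$ on $\HH_R$. Then $y-\hat Q_y$ commutes with $R$. By the computation \eqref{quadratic}, it multiplies the evaluation form by $(if+\psi)(y)$, so it is equal to this scalar. We now apply the Stone--von Neumann theorem, first to $\LN$ and then to the operators $y-\hat Q_y$ $(y\in\LU)$. It shows that $\HH_R$ is a multiple of $\omega\otimes e^\psi$. Here $e^\psi$ is the character of $R^\sharp$ which has differential $\psi$ on $\LR$ and is $z\mapsto z\inv$ on $\mathbf U(1)$.

An embedding of $\omega\otimes e^\psi$ in $\HH_R$ is determined by its composite with evaluation, and this composite solves \eqref{eps}. So the multiplicity is one, and the isomorphism sends $u\in\Sch$ to the function $r\mapsto e^\psi(r)\inv\varepsilon(\omega(r)\inv u)$.

4. \emph{The tensor product.} Consider the $\varphi\in\Ind_D^G\tau$ that satisfy \eqref{onG} for $Z\in\LP_\LR$. Applying part 3 on each coset $gR$, we can write them uniquely as
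\[
\varphi(g)=\varepsilon(\omega(g)\inv\Psi(g)),\qquad\Psi:G^\sharp\to\HH\otimes\HH_\tau,\quad\Psi(gr)=e^\psi(r)\inv\Psi(g).
\]
This formula holds pointwise for smooth vectors, which suffice. Up to a constant, $|\Psi(g)|^2$ is the integral of $|\varphi|^2$ over $gR/(D\cap R)$. Left translation on $\varphi$ becomes $\omega\,\otimes$ left translation on $\Psi$.

The $D$-equivariance of $\varphi$ says that $\Psi$ is a half-density on $G/DR$, transforming under $D^\sharp$ by $\tau\otimes(\chi/|\chi|)\inv$. Since $\varepsilon$ is an eigenvector of $\LQ$, the remaining equations \eqref{onG} say that $\Psi$ is an eigenfunction of $\LQ$. The eigenvalue is a character of $\LQ$, so it is determined by its restriction to $\LS_x$.

Thus the theorem holds with $\Gamma=G^\sharp/\Ker(e^\psi)$, and with $\tau^\sharp$ equal to $\tau\otimes(\chi/|\chi|)\inv$ on $G_f^\sharp$ and to $e^\psi$ on $R^\sharp$. By part 2, these do not depend on $(\LP,\lambda)$.
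\end{proof}

\section{The Parabolic Step}

We keep $\Gamma=\Gamma_x\Gamma\oo$, $x$ and $\tau^\sharp$ as in \eqref{heisenberg}. For connected groups with finite center, the next result follows from the classical formula for induced characters. Our proof uses the intertwining integrals of \cite{KS80} and their behavior for large parameters \cite{Coh74}, but only where they converge.

\begin{theo}\label{parabolic}
If $\LQ_1$ and $\LQ_2$ are $\Gamma_x$-stable positive polarizations of $\LS$ at $x$, then $\Pi(\LQ_1)$ and $\Pi(\LQ_2)$ are unitarily equivalent.
\end{theo}

\begin{proof}
1. \emph{The two inducing representations agree.} Decompose $\LS_\CC$ into weight spaces $\LS^\alpha$ for the center of $\LL=\LS_x$. Each $\LQ_j$ is the sum of $\LL_\CC$ and of one space from each pair $\LS^{\pm\alpha}$. If $\bar\alpha\neq-\alpha$, the hermitian form is indefinite on $\LS^\alpha+\LS^{-\bar\alpha}$. So $\LQ_j$ contains $\LS^{\bar\alpha}$ whenever it contains $\LS^\alpha$. If $\bar\alpha=-\alpha$, the form is nondegenerate on $\LS^\alpha$ and has the opposite sign on $\LS^{-\alpha}$. So positivity decides which of the two lies in $\LQ_j$.

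Let $\LM_\CC$ be the sum of $\LL_\CC$ and of the $\LS^\alpha$ with $\bar\alpha=-\alpha$. Then $\LQ_j=\LQ_0+(\LN_j)_\CC$, where $\LQ_0\subset\LM_\CC$ is independent of $j$ and $\LM+\LN_j$ is a real parabolic subalgebra. Let $M$ be generated by $\Gamma_x$ and $\exp\LM$. We obtain
\[
\Pi(\LQ_j)=\Ind_{MN_j}^\Gamma\sigma,
\]
with the same representation $\sigma$ of $M$ on holomorphic sections over $M/\Gamma_x$, and $N_j$ acting trivially.

2. \emph{A common compact picture.} Choose a Cartan involution $\Theta$ that preserves a Cartan subalgebra containing $x$. Let $\LK$ be its fixed algebra, and $K$ the subgroup of $\Gamma$ that commutes with it. The stabilizer of $x$ in $\Aut(\LS)$ is a $\Theta$-stable algebraic group. Its Cartan decomposition and the Iwasawa decomposition give
\[
\Gamma=KMN_j,\qquad K\cap MN_j=K\cap M,\qquad K=K\oo(K\cap M).
\]
So both representations act on $\mathscr K=\Ind_{K\cap M}^K\sigma$, with the same action of $K$.

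The center of $\LL$ contains an element $h\in\LK$ whose eigenvalues on $\LQ_0/\LL_\CC$ lie in $i\RR_{>0}$. Taylor expansion at the base point shows that the eigenspaces of $h$ in $\sigma$ are finite-dimensional. Also, the kernel of $K\oo\to\Aut(\LS)$ is central and cocompact, and acts on $\mathscr K$ through finitely many characters. By Frobenius reciprocity, the Casimir operator of $\LK$ therefore has discrete spectrum with finite multiplicities on $\mathscr K$. Let $P_n$ be its spectral projection for the interval $[-n,n]$, and $F_n$ the range of $P_n$.

3. \emph{Similarity for large parameters.} Let $\nu=|\det_{\LN_1}|$, a character of $M$. For $t\in\CC$, realize $\pi_j^t=\Ind_{MN_j}^\Gamma(\sigma\otimes\nu^t)$ on $\mathscr K$. Its matrix coefficients are entire in $t$. Put $a(kmn)=\nu(m)$ for $kmn\in KMN_1$. This is the norm of the image of a unit vector of $\bigwedge^{\mathrm{top}}\LN_1$. On $\bar N_1=\exp\Theta\LN_1$, the function $a^2$ is a proper polynomial, which attains its minimum $1$ only at $e$.

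Hence, for large real $t$, the measure $a^{-t-1/2}dn$ on $N_2\cap\bar N_1$ has finite mass $c_t$. After division by $c_t$, it concentrates at $e$ as $t\to\infty$. So
\[
A_t\varphi(g)=c_t\inv\int_{N_2\cap\bar N_1}\varphi(gn)\,dn
\]
is a bounded operator on $\mathscr K$, and tends strongly to the identity. It intertwines $\pi_1^t$ with $\pi_2^t$ on all of $\Gamma$, because $|\det_{\LN_2}|/|\det_{\LN_1}|=|\det_{\LN_2\cap\Theta\LN_1}|^2$ on $M$. In particular it commutes with $P_n$. For fixed $n$ and large $t$ it is invertible on $F_n$. The two families of matrices $P_n\pi_j^t(g)P_n$ $(g\in\Gamma)$ are then simultaneously similar.

4. \emph{Back to $t=0$.} The trace of any word in these matrices is entire in $t$, and independent of $j$ for large real $t$. So it is independent of $j$ at $t=0$. There both families are closed under adjoints. Two finite-dimensional $*$-representations with the same traces are unitarily equivalent. So some unitary $U_n$ on $F_n$ intertwines the two families.

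This $U_n$ commutes with $K$, hence preserves $F_m$ for $m\leqslant n$. By a diagonal argument, a subsequence converges on every $F_m$. The limit is a unitary operator on $\mathscr K$ that intertwines $\pi_1^0$ with $\pi_2^0$.
\end{proof}

\section{Synopsis}

The four steps combine into the following more precise form of Theorem \ref{main}.

\begin{theo}\label{synopsis}
Let $G$ be a Lie group, $f\in\LG^*$, and $\tau$ admissible. There is a closed subgroup $H\supset G_f$, depending only on $f$, such that $(H,f_{|\LH})$ is primitive and every nonzero quantization has the form
\[
\Qu(\LP,\lambda,\tau)=\Ind_H^G\bigl(\omega\otimes\Ind_{MN}^\Gamma\sigma\bigr).
\]
The data $\omega,\Gamma,M,\sigma$ do not depend on $(\LP,\lambda)$, and the equivalence class of the right side does not depend on $N$.
\end{theo}

\begin{proof}
We use induction on $\dim G$. Every $E$ lies in the open subgroup $G_fG\oo$, so we may assume $G=G_fG\oo$. If $(G,f)$ is primitive, take $H=G$ and apply \eqref{heisenberg} and \eqref{parabolic}. Otherwise choose, once and for all, an isotropic ideal $\LA\not\subset\LG_f$, and put $c=f_{|\LA}$. Then $\dim G_c<\dim G$. By \eqref{fourier}, every nonzero quantization is induced from a nonzero quantization for the triple $(G_c,f_{|\LG_c},\tau')$. This triple does not depend on $(\LP,\lambda)$, and the inductive hypothesis applies to it.
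\end{proof}

\specialsection*{\textbf{Chapter III: Applications}}

\section{Monomial and K\"ahler Orbits}

When $\LP$ is real, $Y$ is a point and the orbit is \emph{monomial}, $G(f)=\Ind_D^G\{f_{|\LD}\}$, in the sense of \cite[\S11]{Zie14}. The quantization is then $\Ind_D^G\tau$, which is never zero. So the theorems of Kirillov and Puk\'anszky on independence extend without any proviso:

\begin{coro}
Let $G$ be any Lie group, and $\tau$ a finite-dimensional unitary representation of $G_f$ with differential $if$. For any two $G_f$-stable real Puk\'anszky polarizations at $f$, the representations $\Ind_{D_1}^G\tau$ and $\Ind_{D_2}^G\tau$ are equivalent.\qed
\end{coro}

At the other extreme, $\LD=\LG_f$ and the orbit itself is K\"ahler. Puk\'anszky's condition is then empty. If $G$ is connected and $\tau$ is irreducible, the space of $L^2$ holomorphic sections is zero or irreducible, by Kobayashi's theorem \cite{Kob68}. We obtain a Paley--Wiener theorem for all such orbits.

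\begin{coro}
Let $G$ be connected and $\tau$ admissible and irreducible. Suppose that some invariant K\"ahler structure on $G(f)$ has nonzero $L^2$ holomorphic sections. Then every nonzero $\Qu(\LP,\lambda,\tau)$ is irreducible and equivalent to this space of sections. In particular this holds for $\Ind_D^G\tau$, for every real Puk\'anszky polarization.\qed
\end{coro}

\section{Large Orbits}

A polarization at $f$ is also one at $kf$, for every $k>0$. Along this ray the proviso in \eqref{main} eventually disappears.

\begin{coro}
Let $\LP_1,\LP_2$ be positive Puk\'anszky polarizations at $f$. There is a $k_0$ with the following property. For all $k\geqslant k_0$ and all $\tau\neq0$ admissible at $kf$, the two quantizations of $G(kf)$ with standard weights are nonzero and equivalent.
\end{coro}

\begin{proof}
Only the nonvanishing needs proof, and this is the usual application of $L^2$ estimates. The manifold $Y$ is complete K\"ahler, say of complex dimension $n>0$. The bundle in \eqref{sections} is the canonical bundle tensored with a projectively flat one. The curvature of the latter is $k$ times the K\"ahler form, plus an invariant form independent of $k$. Fix a compactly supported function $\phi$, smooth away from the base point and equal to $n\log|z|^2$ near it. For large $k$, the curvature plus $i\partial\bar\partial\phi$ is uniformly positive. By \cite{Dem82} we can then solve the $\bar\partial$-equation with weight $e^{-\phi}$. This corrects a cut-off local holomorphic section to a global $L^2$ one, with the same value at the base point.
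\end{proof}

\begin{remas}
(a) The representation in \eqref{synopsis} is attached to the pair $(G(f),\tau)$ alone. Its class is therefore fixed by every automorphism of $G$ that fixes this pair, even one that preserves no polarization.

(b) We have not determined the exact range of nonvanishing, which for solvable groups is found in \cite{Zai81}. Nor do we assert irreducibility in general. Indefinite polarizations, for which sections must be replaced by cohomology, are outside the scope of Theorem \ref{main}.
\end{remas}

\begin{thebibliography}{Duf82a}

\bibitem[And80]{And80} M. Andler, \emph{Sur des repr\'esentations construites par la m\'ethode des orbites}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 873--875.

\bibitem[AK71]{AK71} L. Auslander and B. Kostant, \emph{Polarization and unitary representations of solvable Lie groups}, Invent. Math. \textbf{14} (1971), 255--354.

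\bibitem[BF26]{BF26} A. Baklouti and H. Fujiwara, \emph{The closedness of the product set of two Pukanszky polarizations of exponential Lie groups}, J. Math. Soc. Japan \textbf{78} (2026), 833--862.

\bibitem[Ber72]{Ber72} P. Bernat et al., \emph{Repr\'esentations des groupes de Lie r\'esolubles}, Dunod, Paris, 1972.

\bibitem[Coh74]{Coh74} L. Cohn, \emph{Analytic theory of the Harish-Chandra $C$-function}, Lecture Notes in Math. \textbf{429}, Springer, 1974.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[Duf82a]{Duf82a} M. Duflo, \emph{Construction de repr\'esentations unitaires d'un groupe de Lie}, in Harmonic analysis and group representations, Liguori, Naples, 1982, 129--221.

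\bibitem[Duf82b]{Duf82b} M. Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. \textbf{149} (1982), 153--213.

\bibitem[Fuj78]{Fuj78} H. Fujiwara, \emph{On holomorphically induced representations of exponential groups}, Japan. J. Math. (N.S.) \textbf{4} (1978), 109--170.

\bibitem[GS82]{GS82} V. Guillemin and S. Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982), 515--538.

\bibitem[Kir62]{Kir62} A. A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Uspekhi Mat. Nauk \textbf{17} (1962), no.~4, 57--110.

\bibitem[KS80]{KS80} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups, II}, Invent. Math. \textbf{60} (1980), 9--84.

\bibitem[Kob68]{Kob68} S. Kobayashi, \emph{Irreducibility of certain unitary representations}, J. Math. Soc. Japan \textbf{20} (1968), 638--642.

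\bibitem[Kos70]{Kos70} B. Kostant, \emph{On certain unitary representations which arise from a quantization theory}, in Group representations in mathematics and physics, Lecture Notes in Phys. \textbf{6}, Springer, 1970, 237--253.

\bibitem[LV80]{LV80} G. Lion and M. Vergne, \emph{The Weil representation, Maslov index and theta series}, Birkh\"auser, Boston, 1980.

\bibitem[Lip83]{Lip83} R. L. Lipsman, \emph{Harmonic induction on Lie groups}, J. Reine Angew. Math. \textbf{344} (1983), 120--148.

\bibitem[OW72]{OW72} H. Ozeki and M. Wakimoto, \emph{On polarizations of certain homogeneous spaces}, Hiroshima Math. J. \textbf{2} (1972), 445--482.

\bibitem[Pou72]{Pou72} N. S. Poulsen, \emph{On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. \textbf{9} (1972), 87--120.

\bibitem[Puk67]{Puk67} L. Puk\'anszky, \emph{On the theory of exponential groups}, Trans. Amer. Math. Soc. \textbf{126} (1967), 487--507.

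\bibitem[RV73]{RV73} H. Rossi and M. Vergne, \emph{Representations of certain solvable Lie groups on Hilbert spaces of holomorphic functions and the application to the holomorphic discrete series of a semisimple Lie group}, J. Funct. Anal. \textbf{13} (1973), 324--389.

\bibitem[RW74]{RW74} L. P. Rothschild and J. A. Wolf, \emph{Representations of semisimple groups associated to nilpotent orbits}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 155--173.

\bibitem[Shi80]{Shi80} H. Shima, \emph{Homogeneous Hessian manifolds}, Ann. Inst. Fourier \textbf{30} (1980), no.~3, 91--128.

\bibitem[Sou70]{Sou70} J.-M. Souriau, \emph{Structure des syst\`emes dynamiques}, Dunod, Paris, 1970.

\bibitem[Zai79]{Zai79} A. A. Zaitsev, \emph{Holomorphically induced representations of Lie groups with an abelian normal subgroup}, Trudy Moskov. Mat. Obshch. \textbf{40} (1979), 47--82.

\bibitem[Zai81]{Zai81} A. A. Zaitsev, \emph{Conditions for the nontriviality of the Hilbert space of a holomorphically induced representation of a solvable Lie group}, Math. USSR-Sb. \textbf{40} (1981), 509--526.

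\bibitem[Zai82]{Zai82} A. A. Zaitsev, \emph{Equivalence of holomorphically induced representations of Lie groups with an Abelian normal subgroup}, Mat. Sb. \textbf{118(160)} (1982), 173--183; Math. USSR-Sb. \textbf{46} (1983), 171--182.

\bibitem[Zie14]{Zie14} F. Ziegler, \emph{Symplectic Mackey theory}, arXiv:1410.7950 (2014).

\end{thebibliography}

\end{document}
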